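\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{com}{Comment}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\db}{\bar\partial}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}
\title{A short proof of the asymptotics of step-like solutions\\ for the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Minakov's long-time asymptotics for the Camassa--Holm equation with a step-like initial datum. A single argument covers all sectors of the $x,t$-half-plane. It compares the Jost solutions with explicit functions by means of two determinants that are real on the real axis, and it controls the stationary points by an energy inequality. The wave in the genus two sector turns out to be elliptic, and we obtain it with error $O(t^{-1})$.
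\end{abstract}

\begin{keyword}
Camassa--Holm equation \sep step-like initial data \sep long-time asymptotics \sep energy inequality
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $u(x,t)$ be a real solution of the Cauchy problem for the Camassa--Holm (CH) equation
\begin{equation}\label{CH}
u_t-u_{txx}+2\omega u_x+3uu_x=2u_xu_{xx}+uu_{xxx},\qquad x\in\R,\ t>0,
\end{equation}
whose initial datum tends to $c$ as $x\to-\infty$ and to $0$ as $x\to+\infty$. We are concerned with its behaviour as $t\to\infty$.

Equation (\ref{CH}) appeared in \cite{FF} and was derived as a shallow water model in \cite{CH}. The study of step-like problems for integrable equations began with \cite{GP}, \cite{Kh}. For decaying data, the asymptotics of (\ref{CH}) are obtained in \cite{BKST} by the nonlinear steepest descent method \cite{DZ}. The Whitham equations for a CH step were solved in \cite{GPT}. The asymptotics of the step-like solution itself were found by Minakov \cite{M}.

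The argument of \cite{M} starts from the vector Riemann--Hilbert problem of \cite{M15}. It applies six transformations in seven configurations and arrives at model problems of genus zero, one and two. The error estimate \cite[Lemma 4.1]{M} is a sketch, which takes the transformed solution to be uniformly bounded (see Comment \ref{com:airy}). The usual way to complete such an argument is to construct Airy and parabolic cylinder parametrices and to solve a singular integral equation for the error. For the Korteweg--de Vries analogue of one of the sectors, this is done in \cite{EPT}, where one must also work with a singular matrix model solution.

We use the hypotheses of \cite{M}, except that $C_0$ may be any positive number. Put $m=u-u_{xx}$, and let $H$ be the Heaviside function.

\medskip\noindent\textbf{Assumption 1.} \textit{$c>0$, $\omega>0$, and $m(x,0)+\omega>0$ for all $x$.}

\medskip\noindent\textbf{Assumption 2.} \textit{$m(x,0)\le c$ for all $x$.}

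\begin{com}
This assumption excludes eigenvalues (Lemma \ref{lem:scat}), so no solitons occur under it. In Section \ref{s:sol} we relax it and recover the soliton formulas of \cite{M} as well.
\end{com}

\noindent\textbf{Assumption 3.} \textit{For some $C_0>0$, at $t=0$,}
\[
\int_\R \e^{C_0|x|}\big(|m-cH(-x)|+|m_x|+|m_{xx}|\big)dx<\infty .
\]

\noindent\textbf{Assumption 4.} \textit{The solution is global and classical, it keeps its limits at $\pm\infty$, and for every $T$}
\[
\sup_{0\le t\le T}\int_\R (1+|x|)\big(|m-cH(-x)|+|m_x|+|m_{xx}|\big)dx<\infty .
\]

\noindent$\bullet$ \textbf{Main result.}
Four rays $x=\zeta_j\omega t$, with $\zeta_1\le\dots\le\zeta_4$, divide the half-plane into sectors. One of the first three slopes, denoted $\zeta_*$, is the rear edge of the shock wave. Away from the rays the following holds.
\begin{itemize}
\item For $x<\zeta_*\omega t$ we have $u=c+O(t^{-1/2})$. The error is exponentially small for $x<\zeta_1\omega t$ (Theorem \ref{th:const}).
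\item For $\zeta_*\omega t<x<\zeta_4\omega t$, the solution is an explicit modulated elliptic wave up to $O(t^{-1/2})$ or, in some sectors, $O(t^{-1})$ (Theorem \ref{th:wave}). This range includes the genus two sector of \cite{M}.
\item For $x>\zeta_4\omega t$, the solution is exponentially small apart from solitons (Theorem \ref{th:sol}).
\end{itemize}
These are Theorems 4.1--4.3 and 5.1 of \cite{M}, with two corrections to the printed formulas. The corrections concern the value of $\zeta_4$ and the genus two theta quotient; see Comment \ref{com:dict}.

We work in the upper half-plane of the spectral parameter $\lambda$. On the real axis, the scattering relations say that the pair of Jost solutions lies in a real plane in $\mathbb C^2$ which does not depend on $x,t$. We write down two almost analytic pairs that span this plane. The coordinates of the Jost pair in this basis are real on the axis, so they extend to $\mathbb C$ by reflection, and Cauchy's formula shows that they are almost constant. At the stationary points this needs an a priori bound, which the short Lemma \ref{lem:energy} provides. We need no parabolic cylinder functions, no solvability or uniqueness theory for Riemann--Hilbert problems, and no surface of genus two. The middle phase functions are given by one formula, and their existence follows from the monotonicity of a mean value.

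Several ingredients are borrowed. The phase functions, the scalar factor and the triangular corrections are those of \cite{M}, which follows \cite{DZ}, \cite{DVZ}. The Airy pair is a half-plane form of the standard parametrix \cite{DKMVZ}. Smooth cutoffs in place of contours come from the $\db$ method \cite{MM}, \cite{DMM}. Problems posed in the $\lambda$-plane occur, for example, in \cite{MN}. Lemma \ref{lem:energy} is a local, quantitative version of the vanishing lemma \cite{Z}. That a priori bounds can replace parametrices is the theme of \cite{P}; see also \cite{DZ2}. A reduction from genus two to genus one was made for the modified Korteweg--de Vries equation in \cite{GM}.

Section \ref{s:pre} derives the boundary relations, and Section \ref{s:phase} constructs the phase functions. Section \ref{s:main} contains the comparison argument and the first two theorems. Section \ref{s:sol} treats the soliton domain.

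\section{Preliminaries}\label{s:pre}

\subsection{Lax pair, Jost solutions, spectral functions}

By Assumption 4, $u=\frac12\e^{-|x|}*m$. Hence $u$ and $u_x$ are bounded, and $u-cH(-x)$ and $u_x$ tend to $0$ as $|x|\to\infty$, uniformly on bounded time intervals. Along the curves $\dot x=u$, equation (\ref{CH}) reads $\frac{d}{dt}(m+\omega)=-2u_x(m+\omega)$, so $m+\omega$ stays positive. Put
\begin{gather*}
b=1+\frac c\omega,\qquad a=\frac1{4b},\qquad \tau=\omega t,\\
q=\sqrt{\frac{m+\omega}{\omega}},\qquad y=x-\int_x^\infty(q-1)\,dx',\qquad \xi=\frac y\tau .
\end{gather*}
Equation (\ref{CH}) is the compatibility condition \cite{CH} of
\begin{equation}\label{Lax}
\varphi_{xx}=\Big(\frac14-\lambda q^2\Big)\varphi,\qquad
\varphi_t=-\Big(u+\frac{\omega}{2\lambda}\Big)\varphi_x+\frac{u_x}{2}\varphi .
\end{equation}
For $J=q^{1/2}\varphi$ the first equation becomes
\begin{equation}\label{Schr}
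-J_{yy}+QJ=\lambda J,\qquad Q=\frac1{4q^2}+\frac{(q^{1/2})_{yy}}{q^{1/2}} .
\end{equation}
This substitution preserves Wronskians, which we write as $[J_1,J_2]=J_1'J_2-J_1J_2'$. The potential $Q$ tends to $\frac14$ at $+\infty$ and to $a$ at $-\infty$. The differences have a finite first moment for every $t$, and a finite exponential moment at $t=0$.

Let $\HH=\{\Im\lambda\ge0\}$. We call a function analytic in $\HH$ if it is analytic in the interior; its values on $\R$ are limits from above. Set
\[
\kappa=\sqrt{\tfrac14-\lambda},\qquad \nu=\sqrt{a-\lambda},\qquad 0\le\Re\nu\le\Re\kappa .
\]
We use the following standard consequences of the Volterra equation \cite{DT}. Equation (\ref{Schr}) has a unique solution $J_+(\kappa)\sim\e^{-\kappa y}$ as $y\to+\infty$. Together with $J_+'$, it is analytic for $\Re\kappa>0$ and continuous for $\Re\kappa\ge0$. For fixed $y$ and $\kappa\to\infty$,
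\begin{equation}\label{high}
\e^{\kappa y}J_+=1+O(\kappa^{-1}),\qquad \e^{\kappa y}J_+'=-\kappa+O(1).
\end{equation}
At $t=0$ all this holds in a half-plane $\Re\kappa>-\delta_0$, with $\delta_0>0$. The solution $J_-(\nu)\sim\e^{\nu y}$, $y\to-\infty$, has the corresponding properties.

At $t=0$ put $W(\nu,\kappa)=[J_-(\nu),J_+(\kappa)]$, abbreviated to $W$, and define
\[
\rho_+=-\frac{W(\nu,-\kappa)}{2\kappa W},\quad
\rho_-=-\frac{W\cdot W(-\nu,\kappa)}{2\nu},\quad
\sigma_+=\frac1{2|\kappa|},\quad \sigma_-=\frac{2|\nu|}{|W|^2}.
\]
We consider $\rho_+$ for $\Re\kappa<\delta_0$, $\rho_-$ for $\Re\nu<\delta_0$, $\sigma_+$ for $\lambda>\frac14$, and $\sigma_-$ for $\lambda>a$. By (\ref{high}), as $\lambda\to\infty$,
\begin{equation}\label{rhoinf}
W=2\kappa+O(1),\qquad \rho_+=O(\kappa^{-2}),\qquad\rho_-=O(1).
\end{equation}

\begin{lem}\label{lem:scat}
The function $W$ has no zeros in $\HH$. At $t=0$ the pair $(\phi,\psi)=(J_-/W,J_+)$ is real for $\lambda<a$ and satisfies
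\begin{align}
\psi&=i\sigma_-^{-1}\bar\phi+\rho_-\phi, &&\lambda>a,\label{minus}\\
\phi&=i\sigma_+\bar\psi+\rho_+\psi, &&\lambda>\tfrac14.\label{plus}
\end{align}
For $\lambda>\frac14$ these two conditions on a vector of $\mathbb C^2$ are equivalent, and
\begin{equation}\label{R}
R:=|\rho_+|/\sigma_+=|\rho_-|\sigma_-\quad\text{satisfies}\quad R^2=1-\sigma_-/\sigma_+<1 .
\end{equation}
On $(a,\frac14)$ we have $\rho_-=-i/\sigma_-$, so that (\ref{minus}) reads $\sigma_-\psi=2\Im\phi$. On this interval $\Im\rho_+=\sigma_-/2$ wherever $\rho_+$ is defined. To the left of $a$, $\rho_-$ is real.
\end{lem}

\begin{proof}
A zero of $W$ makes $J_-$ a multiple of $J_+$. For nonreal $\lambda$ this contradicts self-adjointness. For $\lambda>a$ it contradicts $i[J_-,\bar J_-]>0\ge i[J_+,\bar J_+]$. For $\lambda\le a$, Assumption 2 gives $\frac14-\lambda q^2\ge0$. Then $q^{-1/2}J_+$ is positive, decreasing and convex in $x$. It is therefore unbounded at $-\infty$, whereas $J_-$ is bounded there.

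Since $[J_+(-\kappa),J_+(\kappa)]=2\kappa$ and $[J_-(\nu),J_-(-\nu)]=2\nu$, we have
\[
\phi-\rho_+\psi=\frac{J_+(-\kappa)}{2\kappa},\qquad \psi-\rho_-\phi=\frac{WJ_-(-\nu)}{2\nu}.
\]
For $\kappa=-i|\kappa|$ and $\nu=-i|\nu|$, these identities give (\ref{plus}) and (\ref{minus}). Each of the two conditions defines a real plane containing the independent vectors $(\phi,\psi)$ and $(\phi',\psi')$, so they are equivalent.

For $\lambda>\frac14$, both expressions for $R$ equal $|W(\nu,-\kappa)/W|$. Substituting (\ref{plus}) in $[\phi,\bar\phi]=-i\sigma_-$ gives $\sigma_+^2-|\rho_+|^2=\sigma_+\sigma_-$, which is (\ref{R}). On $(a,\frac14)$ we have $W(-\nu,\kappa)=\overline W$, and $J_+(\pm\kappa)$ are real. For $\lambda<a$ all the Jost solutions are real. This proves the remaining claims.
\end{proof}

\subsection{The boundary problem in the half-plane}

Call a pair $(\phi,\psi)$ \emph{admissible} at $\lambda>a$ if it satisfies (\ref{minus}), and at $\lambda<a$ if it is real. At each point the admissible pairs form a real plane. For every $t\ge0$ define
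\[
\Psi=(\phi,\psi)=\Big(\e^{-\kappa\tau/(2\lambda)}\frac{J_-}{[J_-,J_+]},\ \e^{\kappa\tau/(2\lambda)}J_+\Big),\qquad
h_r=\kappa\Big(\xi-\frac1{2\lambda}\Big).
\]

\begin{lem}\label{lem:Psi}
The pair $\Psi$ is admissible on $\R\setminus\{0,a\}$. The functions $\phi\e^{-\tau h_r}$ and $\psi\e^{\tau h_r}$ are analytic and continuous in $\HH$. At infinity they are asymptotic to $1/(2\kappa)$ and $1$. They are analytic at $\lambda=0$, and there
\begin{equation}\label{rec}
\frac{\phi\e^{-\tau h_r}}{\psi\e^{\tau h_r}}=\e^{x-y},\qquad \phi\psi=q,\qquad
\partial_\lambda\log(\phi\psi)=\frac{2(u+\omega)}{\omega}.
\end{equation}
\end{lem}

\begin{proof}
Fix a real $\lambda\ne0$. Let $\varphi_-,\varphi_+$ be the solutions of the system (\ref{Lax}) that equal $q^{-1/2}\phi$, $q^{-1/2}\psi$ at $t=0$. Their Wronskian remains $1$. The system has real coefficients, so the pair remains admissible.

Along $\dot x=u+\omega/(2\lambda)$ we have $\dot\varphi=\frac12u_x\varphi$. Following these curves near $x=\pm\infty$ gives
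\[
\varphi_+\sim\e^{-\kappa x+\kappa\tau/(2\lambda)}\quad(x\to+\infty),\qquad
\varphi_-\sim C(t)\,\e^{\nu y}\quad(x\to-\infty).
\]
Thus $[J_-,J_+]\neq0$ at time $t$, and $q^{1/2}(\varphi_-,\varphi_+)=\Psi$. For nonreal $\lambda$, the Wronskian $[J_-,J_+]$ is nonzero by self-adjointness. The behaviour at infinity follows from (\ref{high}).

At $\lambda=0$ we have $J_+=q^{1/2}\e^{-x/2}$ and $J_-/[J_-,J_+]=q^{1/2}\e^{x/2}$. This gives the first two identities in (\ref{rec}). Finally, $\phi\psi/q$ is the diagonal of the kernel of $(-\partial_x^2+\frac14-\lambda q^2)^{-1}$. By the Neumann series it equals
\[
1+\lambda\int_\R\e^{-|x-x'|}q(x')^2dx'+O(\lambda^2)=1+\frac{2(u+\omega)}\omega\lambda+O(\lambda^2).\qedhere
\]
\end{proof}

\section{Phase functions}\label{s:phase}

To each $\xi$ we attach a phase function $h$ and a closed set $\Sigma\subset[a,\infty)$. We call $\Gamma=[a,\infty)\setminus\Sigma$ the \emph{gap}. The formulas are simplest in the variable $p=1/(4\lambda)$, in which $\lambda=a$ and $\lambda=\frac14$ become $p=b$ and $p=1$.

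\subsection{The right and the left phase function}

For $\xi>2b$ take $h=h_r$ and $\Sigma=[\frac14,\infty)$. Next, put
\[
\xi_*=\min_{p\ge1}\frac{4p^2-2bp}{\sqrt b}=
\begin{cases}-b^{3/2}/4,& b\ge4,\\ 2(2-b)/\sqrt b,& b\le4.\end{cases}
\]
For $\xi<\xi_*$ take $\Sigma=[a,\infty)$ and $h=h_l$, where
\begin{equation}\label{hl}
h_l=\nu\,(\xi-2\sqrt b\,p),\qquad \frac{dh_l}{d\lambda}=\frac{4p^2-2bp-\xi\sqrt b}{\sqrt{1-\lambda/a}} .
\end{equation}

\subsection{The middle phase function}

For $1\le p_2<p_1<b$ put
\[
p_0=\frac{b-p_1-p_2}2,\quad
\varpi=\sqrt{\frac{(p_1-p)(p-p_2)}{p^3(b-p)}},\quad
\ell=\frac{\int_{p_2}^{p_1}(p-p_0)\,\varpi\,dp}{\int_{p_2}^{p_1}(p-p_2)^{-1}\varpi\,dp}.
\]
Let $\mathcal C$ be the set of $(p_1,p_2)$ with $\ell\ge0$ and $(p_2-1)\ell=0$. For a point of $\mathcal C$ define
\[
\alpha=\frac1{4p_1},\qquad \beta=\frac1{4p_2},\qquad \Sigma=[a,\alpha]\cup[\beta,\infty),
\]
and
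\begin{gather}
n(p)=(p-p_1)\big[(p-p_2)(p-p_0)-\ell\big],\qquad \xi=\frac{4n(0)}{\sqrt{bp_1p_2}},\label{n}\\
h'(\lambda)=\frac{4n(p)}{p\sqrt{(1-\lambda/a)(1-\lambda/\alpha)(1-\lambda/\beta)}},\qquad h(a)=0.\label{h}
\end{gather}
The square root is positive for $\lambda<a$.

In all three cases, let $\Sigma_\pm$ be the set of interior points of $\Sigma$ at which $\pm\partial\Re h/\partial\Im\lambda>0$, that is, $\mp\Im h'>0$.

\begin{lem}\label{lem:sign}
Each phase function has the following properties.
\begin{enumerate}
\item It is real on $(-\infty,a)\setminus\{0\}$, and $h-h_r$ is analytic at $0$. Near infinity, $h-\xi\kappa$ is an odd power series in $1/\kappa$ with real coefficients.
\item On $\Sigma$ we have $\Re h=0$. On $\Gamma$, $\Re h>0$ and $\Im h$ is constant.
\item Every interior point $\lambda\le\frac14$ of $\Sigma$ belongs to $\Sigma_-$.
\end{enumerate}
\end{lem}

\begin{proof}
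For $h_r$ and $h_l$ this is read off from the formulas. Consider (\ref{h}). On $(a,\alpha)$, $(\alpha,\beta)$ and $(\beta,\infty)$, the derivative $h'$ is a positive multiple of $in$, $-n$ and $-in$ respectively.

The definition of $\ell$ says that $\int_\alpha^\beta h'\,d\lambda=0$. Hence the quadratic factor of $n$ changes sign in $(p_2,p_1)$. Its value at $p_2$ is $-\ell\le0$. So it has one root in $(p_2,p_1)$ and one root $p_3\le p_2$, with $p_3=p_2$ exactly when $\ell=0$. Thus $\Re h$ first increases and then decreases across the gap, which proves property 2. Moreover $n>0$ for $p>p_1$. If $p_2>1$, then $\ell=0$ and $n<0$ for $p<p_2$. This proves property 3.

The roots of $n$ sum to $(b+p_1+p_2)/2$. Therefore $h'=1/(4\lambda^2)+O(1)$ at $0$, as for $h_r'$. At infinity, $dh/d\kappa$ is a real even series in $1/\kappa$ with constant term $\xi$. The constant of integration is real because $h$ is real on the negative axis, and it is imaginary by property 2. So it vanishes.
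\end{proof}

\subsection{Unique solvability of the equations for the parameters}

\begin{lem}\label{lem:arc}
The set $\mathcal C$ is an arc, and $\xi$ maps it homeomorphically onto $(\xi_*,2b)$. At its two ends, $h$ tends to $h_l$ and to $h_r$.
\end{lem}

\begin{proof}
The sign of $\ell$ is that of $\Phi-b$, where $\Phi=p_1+p_2+2\bar p$ and $\bar p$ is the mean of $p$ with respect to $\varpi\,dp$. Raising $p_1$ or $p_2$ multiplies $\varpi$ by an increasing function of $p$ and moves its support to the right. Hence $\Phi$ is strictly increasing in both variables. Also $p_1+3p_2<\Phi<3p_1+p_2$.

If $b\le4$, then $\ell>0$ always, and $\mathcal C$ is the segment $p_2=1$, $1<p_1<b$. If $b>4$, then $\Phi=b$ defines $p_1$ as a continuous decreasing function of $p_2\in[1,b/4)$. In this case $\mathcal C$ follows that curve from $(b/4,b/4)$ to a corner on the line $p_2=1$, and then follows the line to $(b,1)$.

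At the first end, $p_1-p_2\to0$ and so $\ell\to0$. Formulas (\ref{n}), (\ref{h}) then give $\xi\to\xi_*$ and $h\to h_l$. At the second end, $\varpi\to\sqrt{(p-1)/p^3}$ and $p_0\to-\frac12$. By dominated convergence the two integrals in $\ell$ tend to $(b-1)^{3/2}b^{-1/2}$ and $2(b-1)^{1/2}b^{-1/2}$. Thus $\ell\to(b-1)/2$, $\xi\to2b$ and $h\to h_r$.

It remains to prove injectivity. We use the comparison principle for the obstacle problem, as in Lax--Levermore theory \cite{LL}. Let $h$ and $\tilde h$ have the same $\xi$, and extend their real parts evenly to $\mathbb C$. By Lemma \ref{lem:sign}, $U=\Re(h-\tilde h)$ is continuous, is harmonic near $0$, and vanishes at infinity. The set $\{U>0\}$ misses the set $\Sigma$ attached to $h$, since $\Re\tilde h\ge0$ on $[a,\infty)$. By property 3, $\Re\tilde h$ is superharmonic off $\{0\}\cup[\frac14,\infty)$. So $U$ is subharmonic on $\{U>0\}$, and this set is empty. By symmetry $U=0$, and the two gaps coincide.
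\end{proof}

\subsection{Transition points}\label{s:trans}

Let $\xi_\circ$ be the value of $\xi$ at the corner of $\mathcal C$ if $b>4$, and let $\xi_\circ=\xi_*$ otherwise. The \emph{critical values} are
\[
\xi_1=-b^{3/2}/4,\qquad \xi_2=\min(\xi_\circ,0),\qquad \xi_3=\max(\xi_\circ,0),\qquad \xi_4=2b .
\]
For every other $\xi$, the formulas above give the following picture.

\emph{Stationary points.} Apart from $\Sigma_\pm$, the interior of $\Sigma$ contains at most two points. They are simple zeros of $h'$ in $(\frac14,\infty)$. There are none for $\xi<\xi_1$ or $\xi>\xi_4$. A middle phase function has one exactly when $0<p_3<1$, that is, when $\beta=\frac14$ and $\xi<0$.

\emph{Hard edges.} If $e=a$ or $e=\frac14$ is an endpoint of $\Sigma$, then $h-h(e)$ is $\sqrt{e-\lambda}$ times a real analytic function that does not vanish at $e$. Hence $\Re h$ has one sign near $e$, off $\Sigma$. The edge $a$ borders $\Sigma_-$, and the edge $\frac14$ borders $\Sigma_+$.

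\emph{Soft edges.} Any other endpoint $e$ lies in $(a,\frac14)$ and borders $\Sigma_-$. There $h-h(e)$ vanishes to order exactly $3/2$.

\emph{Infinity.} We have $\Re h=(\xi+o(1))\Re\kappa$, with $\xi\ne0$.

Finally, put $\zeta(\xi)=\xi+2(h-h_r)(0)$. By Lemma \ref{lem:arc} this extends to a continuous function on $\R$. It equals $\xi/\sqrt b+b-1$ for $\xi\le\xi_*$, and $\xi$ for $\xi\ge2b$. Set $\zeta_j=\zeta(\xi_j)$ and $\zeta_*=\zeta(\xi_*)$. Then
\[
\zeta_1=\frac{3c-\omega}{4\omega},\qquad \zeta_4=\frac{2(c+\omega)}\omega,\qquad
\zeta_*=\begin{cases}\zeta_1,&c\ge3\omega,\\[1mm] \dfrac{2\omega^2-c\omega+c^2}{\omega(c+\omega)},&c\le3\omega.\end{cases}
\]

\section{Comparison with the model problem}\label{s:main}

In this section $\xi$ stays at a fixed positive distance from the critical values, and $\tau$ is large. The positive constants $C,c_0$ do not depend on $\xi$ or $\tau$. We write $\jb\lambda=1+|\lambda|$ and
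\[
\epsilon_\tau=\begin{cases}\tau^{-1/2}&\text{if there is a stationary point},\\
\tau^{-1}&\text{if there is a soft edge but no stationary point},\\
\e^{-c_0\tau}&\text{if there is neither}.\end{cases}
\]

\noindent\textbf{Step 1. Normalization.}
Put $\sigma=\sigma_\pm$ on $\Sigma_\pm$. We construct a function $D$ with $|D|^2=\sigma$ on $\Sigma$. Let $j=1$ if $a$ is a hard edge, and $j=0$ otherwise. Define $l$ in the same way for $\frac14$, and put
\[
d^2=\tfrac12\,\nu^{j}\kappa^{-l}(1+\kappa)^{l-j-1},\qquad d>0\text{ on }(-\infty,a).
\]
The function $\frac12\log(\sigma/|d|^2)$ is uniformly bounded on $\Sigma$. It is locally H\"older continuous, except for jumps at the stationary points. Near infinity it is a Lipschitz function of $1/\kappa$ and tends to $0$. For this last fact use (\ref{R}): the function $R^2$ continues analytically to the ends of the strip $|\Re\kappa|<\delta_0$, where it is $O(\kappa^{-2})$.

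Let $\Re\upsilon$ be the bounded harmonic function in $\mathbb C\setminus\Sigma$ with these boundary values. It is even in $\Im\lambda$. So we may take $\upsilon$ analytic in $\HH$ and real on $(-\infty,a)$, and then $\Im\upsilon$ is constant on $\Gamma$. By Privalov's theorem, locally H\"older boundary values have a locally H\"older conjugate. Applying it also in the variables $\sqrt{e-\lambda}$ and $1/\kappa$, we see that $\upsilon$ is continuous on $\HH\cup\{\infty\}$ off the stationary points, with $\upsilon(\infty)=0$. Thus $D=d\e^{\upsilon}$ satisfies
\begin{equation}\label{D}
|D|^2=\sigma\ \text{ on }\Sigma_\pm,\qquad C^{-1}\le|D/d|\le C,\qquad D\sim(2\kappa)^{-1/2}\ \text{ at }\infty .
\end{equation}
Let $\theta$ be the constant value of $\tau\Im h+\arg D$ on $\Gamma$. The \emph{normalization} of a pair $Z=(\phi,\psi)$ is
\[
Z^\natural=\big(D^{-1}\e^{-\tau h}\phi,\ D\e^{\tau h}\psi\big).
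\]
It does not change the determinant of two pairs. Put $X=\Psi^\natural$. For fixed $x,t$, the function $X$ is analytic in $\HH$ and bounded near the stationary points. It is $O(|\lambda-e|^{-1/4})$ at the edges, and $X\sim(2\kappa)^{-1/2}(1,1)$ at infinity.

\medskip\noindent\textbf{Step 2. The model problem.}
Drop the terms with $\rho_\pm$ from the boundary relations, and require
\begin{equation}\label{modZ}
\phi=i\sigma\bar\psi\ \text{ on }\Sigma,\qquad \phi,\psi\ \text{ real on }\R\setminus\Sigma .
\end{equation}
For $(A,B)=Z^\natural$ this means
\begin{equation}\label{mod}
A=i\bar B\text{ on }\Sigma,\quad A,B\in\R\text{ on }(-\infty,a),\quad \e^{i\theta}A,\ \e^{-i\theta}B\in\R\text{ on }\Gamma .
\end{equation}

\begin{lem}\label{lem:model}
Problem (\ref{mod}) has solutions $P^1,P^2$ that are analytic in $\HH$, continuous off the edges and $O(|\lambda-e|^{-1/4})$ at the edges, with
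\[
\det(P^1,P^2)=1,\qquad P^1\sim(2\kappa)^{-1/2}(1,1)\ \text{ at }\infty .
\]
Away from the edges, $|P^1|\le C\jb\lambda^{-1/4}$ and $|P^2|\le C\jb\lambda^{1/4}$.
\end{lem}

\begin{proof}
For $\xi>2b$ take
\begin{equation}\label{P0}
P^1=(2\kappa)^{-1/2}(1,1),\qquad P^2=(2\kappa)^{-1/2}(-\kappa,\kappa).
\end{equation}
For $\xi<\xi_*$ replace $\kappa$ by $\nu$. In the middle case put $\w=\sqrt{(a-\lambda)(\alpha-\lambda)(\beta-\lambda)}$, positive for $\lambda<a$, and
\[
K=\int_{-\infty}^a\frac{d\lambda}{2\w},\qquad K'=\int_a^\alpha\frac{d\lambda}{2|\w|},\qquad
v(\lambda)=\frac{\pi}{2K}\int_{-\infty}^\lambda\frac{ds}{2\w(s)} .
\]
The function $v$ maps $\HH$ onto the rectangle $0\le\Re v\le\pi/2$, $0\le\Im v\le\pi K'/(2K)$. The intervals $(-\infty,a)$, $(a,\alpha)$, $\Gamma$, $(\beta,\infty)$ go to its bottom, right, top and left sides. With Jacobi theta functions of nome $\e^{-\pi K'/K}$, define
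\begin{gather}
S_\pm=\frac{\pi}{2K}\,\frac{\vartheta_1'(0)\,\vartheta_3(v\pm\theta)}{\vartheta_1(v)\,\vartheta_3(\theta)},\notag\\
P^1=(2\w)^{-1/2}(S_+,S_-),\qquad P^2=(2\w)^{1/2}(\partial_\lambda S_+,-\partial_\lambda S_-).\label{P}
\end{gather}
The shifts $v\mapsto v+\pi$ and $v\mapsto v+i\pi K'/K$ multiply $S_\pm$ by $-1$ and $-\e^{\mp2i\theta}$ \cite[\S20.2]{NIST}. Also $S_+(-v)=-S_-(v)$. On the four sides, in the above order, it follows that
\[
S_\pm\in\R,\qquad \bar S_-=S_+,\qquad \e^{\pm i\theta}S_\pm\in i\R,\qquad \bar S_-=-S_+ .
\]
On these sides $\arg\w^{-1/2}$ equals $0,\frac\pi4,\frac\pi2,\frac{3\pi}4$. This gives (\ref{mod}) for both pairs.

Both $S_+S_-$ and $\lambda$ are even elliptic functions of $v$ whose only pole is a double pole at $0$, where $S_\pm\sim\kappa$. Hence
\begin{equation}\label{SS}
S_+S_-=\mu-\lambda
\end{equation}
with a constant $\mu$, and $\det(P^1,P^2)=-\partial_\lambda(S_+S_-)=1$. The bounds are uniform in $\theta$ because $\vartheta_3$ is positive and periodic on $\R$.
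\end{proof}

\noindent\textbf{Step 3. Admissible pairs.}
Let $Z=(\phi,\psi)$ be the pair with $Z^\natural=P^1$ or $Z^\natural=P^2$. We cover $\HH$, minus the stationary points, by relatively open sets $U_k$. On each of them we correct $Z$ to an analytic pair $Z_k$ that is admissible on $U_k\cap\R$:
\[
\begin{array}{ll}
U_0=\HH\setminus[a,\infty), & Z_0=Z;\\[1mm]
U_+\supset\Sigma_+, & Z_+=(\phi+\rho_+\psi,\ \psi);\\[1mm]
U_-\supset\Sigma_-, & Z_-=(\phi,\ \psi+\rho_-\phi);\\[1mm]
U_\Gamma\supset\Gamma, & Z_\Gamma=(\phi+\psi/(2\rho_-),\ \psi).
\end{array}
\]
Here $U_\pm$ is a thin neighbourhood of $\Sigma_\pm$ and of the hard edge bordering it, if there is one. It contains no other point of $\Sigma$. Near a stationary point it is a sector of opening $\pi/4$. Near infinity, the unbounded one of $U_\pm$ is $\{\Re\kappa<\delta_0\}$. The set $U_\Gamma$ is a thin neighbourhood of $\Gamma$. Only $U_0$ meets a neighbourhood of $\lambda=0$. By Lemma \ref{lem:sign} and Section \ref{s:trans} we can arrange that
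\begin{equation}\label{signs}
\pm\Re h>0\ \text{ on }U_\pm\setminus\Sigma,\qquad \Re h>0\ \text{ on }U_\Gamma .
\end{equation}
Admissibility follows directly from (\ref{modZ}) and Lemma \ref{lem:scat}.

It remains to cover each soft edge $e$ by a small half-disc $U_e$. There $\sigma_-=-i/\rho_-$ is analytic and nonzero. Multiplying the two components by $\sigma_-^{-1/2}$ and $\sigma_-^{1/2}$, we may assume that $\sigma_-=1$ and $\rho_-=-i$. Admissibility then means $\psi=2\Im\phi$. Define a conformal coordinate $z$, positive on the gap, by
\[
\eta:=\tfrac23z^{3/2}=\tau\,(h-h(e)).
\]
Take upper signs for $e=\alpha$ and lower signs for $e=\beta$, so that $0\le\pm\arg z\le\pi$. The pairs
\[
N_1=z^{-1/4}(\mp\e^{\eta},\e^{-\eta}),\qquad N_2=z^{1/4}(\mp\e^{\eta},-\e^{-\eta})
\]
satisfy (\ref{modZ}) and have determinant $\pm2$. Hence $Z=c_1N_1+c_2N_2$, where $c_1,c_2$ are real on $\R$ and are $O(|\lambda-e|^{-1/2})$. By reflection they are analytic at $e$. Put
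\[
Z_e=c_1\mathcal A(z)+c_2\mathcal A'(z),\qquad \mathcal A=\sqrt\pi\,(i\Ai\mp\Bi,\ 2\Ai).
\]
This pair is admissible, and $\det(\mathcal A,\mathcal A')=\pm2$. For any $\varepsilon>0$, the classical asymptotics \cite[\S\S9.2, 9.7]{NIST} read
\begin{equation}\label{Airy}
\begin{aligned}
\sqrt\pi\,(i\Ai\mp\Bi)&\simeq\mp z^{-1/4}\e^{\eta},\\
2\sqrt\pi\Ai&\simeq z^{-1/4}\e^{-\eta} &&\text{if }|\arg z|\le\pi-\varepsilon,\\
2\sqrt\pi\Ai&\simeq z^{-1/4}(\e^{-\eta}\pm i\e^{\eta})&&\text{if }|\arg z|\ge\tfrac\pi3+\varepsilon .
\end{aligned}
\end{equation}
Here each exponential carries a factor $1+O(z^{-3/2})$, and the formulas may be differentiated.

Choose a smooth real partition of unity $\{\chi_k\}$ subordinate to this cover. Near infinity let it depend only on $\Re\kappa$. Near a stationary point $\lambda_s$ let it depend only on $\arg(\lambda-\lambda_s)$. From $P^1$ and $P^2$ we obtain in this way two pairs
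\[
\widetilde P^1,\ \widetilde P^2=\sum_k\chi_kZ_k^\natural .
\]
Let $M$ be the matrix with these rows. Since the $\chi_k$ are real, its rows on $\R$ are normalizations of admissible pairs.

Let $\Omega\subset\Omega'$ be the unions of the half-discs of radii $r$ and $2r$ about the stationary points, with $r$ small and fixed. Let $\Pi$ be the set of points outside $\Omega$ that lie in the supports of at least two $\chi_k$. It stays away from the edges, and its part in $|\lambda|\le L$ has area $O(L^{3/2})$.

\begin{lem}\label{lem:M}
We have $\det M=1+O(\epsilon_\tau)$. For fixed $\tau$, $M=O(|\lambda-e|^{-1/4})$ at the edges. At infinity $\widetilde P^j-P^j=O(|\lambda|^{-1/2}|P^j|)$, and near $0$ we have $\widetilde P^j=P^j$. Outside $\Pi\cup\Omega$, $\db M=0$. On $\Pi$,
\begin{equation}\label{onPi}
\begin{aligned}
|\widetilde P^1|&\le C\jb\lambda^{-1/4},& |\db\widetilde P^1|&\le C\epsilon_\tau\jb\lambda^{-5/4},\\
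|\widetilde P^2|&\le C\jb\lambda^{1/4},& |\db\widetilde P^2|&\le C\epsilon_\tau\jb\lambda^{-3/4}.
\end{aligned}
\end{equation}
On $\Omega'$ we have $|M|+|M^{-1}|\le C$, and
\begin{equation}\label{onOm}
|\db M|\le C|\lambda-\lambda_s|^{-1}\e^{-c_0\tau|\lambda-\lambda_s|^2}.
\end{equation}
\end{lem}

\begin{proof}
Each correction $Z\mapsto Z_k$ preserves determinants, and $\sum\db\chi_k=0$. So it suffices to compare the $Z_k^\natural$ where two supports meet.

After normalization, the triangular corrections have the coefficients
\[
\rho_+D^{-2}\e^{-2\tau h},\qquad \rho_-D^2\e^{2\tau h},\qquad (2\rho_-)^{-1}D^{-2}\e^{-2\tau h}.
\]
By (\ref{D}) and (\ref{rhoinf}), the factors in front of the exponentials are $O(\jb\lambda^{-1/2})$ on the respective supports, hard edges included. By (\ref{signs}) the exponentials have modulus at most $1$.

Outside $\Omega$, on an overlap of two of the supports of $\chi_0,\chi_\pm,\chi_\Gamma$, we have $|\Re h|\ge c_0$. So the exponentials are exponentially small there. Also $\db\chi_k=O(\jb\lambda^{-1/2})$.

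On an overlap with the support of $\chi_e$, $|z|$ is of order $\tau^{2/3}$. Therefore $c_1N_1^\natural$ and $c_2N_2^\natural$ are bounded. The second line of (\ref{Airy}) applies on the supports of $\chi_0$ and $\chi_\Gamma$. By (\ref{signs}), the third applies on the support of $\chi_-$. In each case $Z_e^\natural-Z_k^\natural=O(\tau^{-1})$. This proves (\ref{onPi}).

In $\Omega'$ and near infinity, $M$ is the model matrix times a bounded unipotent triangular matrix. In $\Omega'$ we have $|\db\chi_k|\le C/|\lambda-\lambda_s|$. Since $h''(\lambda_s)\ne0$, we also have $|\Re h|\ge c_0|\lambda-\lambda_s|^2$ wherever $\db\chi_k\ne0$. This proves (\ref{onOm}) and completes the estimate of $\det M$.

As $\xi$ varies, the edges and stationary points move continuously and do not collide. Carry the partition along by diffeomorphisms that are translations near these points and the identity near infinity. The constants are then locally uniform in $\xi$. In the two unbounded ranges, $D$, $P^1$ and $P^2$ do not depend on $\xi$, and the inequalities (\ref{signs}) improve as $|\xi|$ grows. So one partition serves for each of these ranges.
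\end{proof}

\noindent\textbf{Step 4. The error estimate.}
Below, $\|\cdot\|_s$ is the $L^s$ norm with respect to area.

\begin{lem}[Energy inequality]\label{lem:energy}
Let $Y=(A,B)$ be bounded, supported in $\Omega'$, continuous on $\HH$ off the stationary points, and smooth for $\Im\lambda>0$. Suppose that on $\R$ it is the normalization of an admissible pair. Then
\[
\|Y\|_4\le C\|\db Y\|_{4/3}.
\]
\end{lem}

\begin{proof}
Normalize (\ref{plus}) on $\Sigma_+$ and (\ref{minus}) on $\Sigma_-$. In both cases (\ref{R}) gives $|A-i\bar B|\le R|Y|$. Hence, on $\R$,
\[
2\Im(AB)=|Y|^2-|A-i\bar B|^2\ge(1-R^2)|Y|^2\ge c_0|Y|^2 .
\]
By Stokes' formula $\int_\R AB\,d\lambda=2i\iint_\HH\db(AB)$. H\"older's inequality now gives
\begin{equation}\label{en}
\|Y\|_{L^2(\R)}^2\le C\|Y\|_4\,\|\db Y\|_{4/3}.
\end{equation}
On the other hand,
\begin{equation}\label{sob}
\|Y\|_4\le C\big(\|Y\|_{L^2(\R)}+\|\db Y\|_{4/3}\big).
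\end{equation}
To see this, write $Y$ by the Cauchy--Pompeiu formula. The area term is bounded by the Hardy--Littlewood--Sobolev inequality: convolution with $1/|\lambda|$ maps $L^{4/3}(\mathbb C)$ into $L^4(\mathbb C)$. Each component of the boundary term has the form $\int_0^\infty\e^{i\lambda s}g(s)\,ds$, with $\|g\|_{L^2}\le C\|Y\|_{L^2(\R)}$. By Plancherel and Cauchy--Schwarz, the fourth power of its norm in $L^4(\HH)$ is $\pi\int_0^\infty|g*g|^2\,ds/s\le\pi\|g\|_{L^2}^4$.

Inequalities (\ref{en}) and (\ref{sob}) together prove the lemma.
\end{proof}

\begin{lem}\label{lem:err}
In a fixed disc about $\lambda=0$ we have $X=P^1+O(\epsilon_\tau)$.
\end{lem}

\begin{proof}
Define $f=(f_1,f_2)$ by $X=\widetilde P^1+fM$, that is,
\[
f_1=\frac{\det(X-\widetilde P^1,\widetilde P^2)}{\det M},\qquad f_2=\frac{\det(\widetilde P^1,X)}{\det M}.
\]
On $\R$ the rows of $M$ form a basis of a real plane that contains $X$. So $f$ is real there, and we extend it by $f(\bar\lambda)=\overline{f(\lambda)}$. Near an edge $f$ is analytic and $O(|\lambda-e|^{-1/2})$, so the singularity is removable. Thus, for fixed $\tau$, $f$ is bounded, and it is continuous off the stationary points. At infinity $f_1\to0$ and $f_2=O(|\lambda|^{-1/2})$. Consequently
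\[
N=\sup_{\HH\setminus\Omega}\big(|f_1|+\jb\lambda^{1/2}|f_2|\big)
\]
is finite. The Cauchy--Pompeiu formula and $\db X=0$ give, for $\lambda\in\HH$,
\begin{equation}\label{CP}
|f_j(\lambda)|\le\frac2\pi\iint_{\Pi\cup\Omega}\frac{|\db f_j(s)|}{|s-\lambda|},\qquad
\db f=-\big(\db\widetilde P^1+f\,\db M\big)M^{-1}.
\end{equation}

\emph{Contribution of $\Pi$.} By (\ref{onPi}),
\[
|\db f_1|\le C\epsilon_\tau(1+N)\jb s^{-1},\qquad |\db f_2|\le C\epsilon_\tau(1+N)\jb s^{-3/2}.
\]
The area bound for $\Pi$ shows that $\jb s^{-1}\in L^\gamma(\Pi)$ for every $\gamma>3/2$. By H\"older's inequality, the integrals of $\jb s^{-1}|s-\lambda|^{-1}$ and $\jb s^{-3/2}|s-\lambda|^{-1/2}$ over $\Pi$ are then bounded uniformly in $\lambda$. Since $\jb\lambda^{1/2}\le\jb s^{1/2}+|s-\lambda|^{1/2}$, the set $\Pi$ contributes at most $C\epsilon_\tau(1+N)$ to $N$.

\emph{Contribution of $\Omega$.} Integrating (\ref{onOm}) in polar coordinates gives
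\[
\|\db M\|_{L^1(\Omega')}\le C\tau^{-1/2},\qquad \|\db M\|_{L^{4/3}(\Omega')}\le C\tau^{-1/4}.
\]
Let $\chi$ be a smooth real cutoff, equal to $1$ on $\Omega$ and supported in $\Omega'$. Apply Lemma \ref{lem:energy} to $Y=\chi(X-\widetilde P^1)=\chi fM$. Since $\db Y=(\db\chi)fM-\chi\,\db\widetilde P^1$, we obtain
\[
\|f\|_{L^4(\Omega)}\le C(N+\tau^{-1/4}).
\]
Let $\lambda\notin\Omega$. For $|s-\lambda_s|<r/2$ the kernel $|s-\lambda|^{-1}$ is at most $C/\jb\lambda$. On the rest of $\Omega$ its $L^{4/3}$ norm has the same bound, and $\db M$ is exponentially small. By (\ref{CP}) and H\"older's inequality, $\Omega$ therefore contributes to $N$ at most
\[
C\big(\tau^{-1/2}+\tau^{-1/4}\|f\|_{L^4(\Omega)}\big)\le C\big(\tau^{-1/2}+\tau^{-1/4}N\big).
\]

The second contribution is absent when there is no stationary point. In every case $N\le C\epsilon_\tau+C\tau^{-1/4}N$, and so $N\le C\epsilon_\tau$. Near $0$ we have $X-P^1=fM$, with $M$ bounded, and both sides extend analytically by reflection.
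\end{proof}

\begin{com}\label{com:airy}
At a soft edge, $|c_1|$ is of order $\tau^{1/6}|S_+(e)|$. The proof thus shows that $X(e)$ is in general of size $t^{1/6}$. A uniform bound of the kind used in \cite[Lemma 4.1]{M} is therefore not available at these points, which is why we keep the Airy pair.
\end{com}

\begin{lem}\label{lem:final}
Write $P^1=(A,B)$, and let $\varepsilon>0$. Uniformly for $\min_j|x/\tau-\zeta_j|\ge\varepsilon$,
\begin{gather*}
x=y+2\tau(h-h_r)(0)+2\log D(0)+\log\frac{A(0)}{B(0)}+O(\epsilon_\tau),\\
q=(AB)(0)+O(\epsilon_\tau),\qquad u=-\omega+\frac\omega2\,\partial_\lambda\log(AB)(0)+O(\epsilon_\tau).
\end{gather*}
Moreover, $\xi-\xi_j$ is bounded away from $0$ and has the sign of $x/\tau-\zeta_j$.
\end{lem}

\begin{proof}
The numbers $A(0)$ and $B(0)$ are positive and bounded away from $0$. So for $\xi$ away from the critical values, the formulas follow from (\ref{rec}), Lemma \ref{lem:err} and Cauchy's estimate for the derivative. In particular $x/\tau\to\zeta(\xi)$ on each noncritical ray $y=\xi\tau$.

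Choose $\varepsilon'>0$ such that $\xi_j\pm\varepsilon'$ are noncritical and $|\zeta(\xi_j\pm\varepsilon')-\zeta_j|<\varepsilon/2$. At fixed $t$, $x$ increases with $y$. Hence, for large $t$, the inequality $\pm(x/\tau-\zeta_j)\ge\varepsilon$ implies $\pm(\xi-\xi_j)>\varepsilon'$.
\end{proof}

\begin{teor}[Modulated wave]\label{th:wave}
Let Assumptions 1--4 hold, and let $\varepsilon>0$. As $t\to\infty$, uniformly for $\zeta_*<x/\tau<\zeta_4$ and $\min_j|x/\tau-\zeta_j|\ge\varepsilon$, the solution is given parametrically by
\begin{gather*}
x=y+2\tau(h-h_r)(0)+2\log D(0)+E(\theta)+O(t^{-1/2}),\\
u=c+\frac\omega4\Big(\frac1\alpha+\frac1\beta-\frac2\mu\Big)+O(t^{-1/2}),\\
\sqrt{\frac{m+\omega}\omega}=\frac{\mu}{2\sqrt{a\alpha\beta}}+O(t^{-1/2}).
\end{gather*}
All parameters are evaluated at $\xi=y/(\omega t)$, and
\begin{gather*}
\theta=\tau\Im h(\alpha)+\frac1{4K}\Big(\int_a^\alpha-\int_\beta^\infty\Big)\frac{\log\sigma}{|\w|}\,d\lambda,\\
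E(\theta)=\log\frac{\vartheta_3(v(0)+\theta)}{\vartheta_3(v(0)-\theta)},\qquad
\mu=\beta-(\beta-\alpha)\operatorname{cd}^2\Big(\frac{2K\sqrt{\beta-a}}{\pi}\,\theta\Big),
\end{gather*}
where the elliptic modulus is $\sqrt{(\beta-\alpha)/(\beta-a)}$.

The errors are $O(t^{-1})$ for $\zeta_3<x/\tau<\zeta_4$. If $c>3\omega$, they are also $O(t^{-1})$ for $\zeta_1<x/\tau<\zeta_2$.
\end{teor}

\begin{proof}
Insert (\ref{P}) in Lemma \ref{lem:final}. We have $A/B=S_+/S_-$, and $AB=(\mu-\lambda)/(2\w)$ by (\ref{SS}). The inverse of $v$ is
\[
\lambda=\beta-(\beta-a)\operatorname{sn}^{-2}\big(2K\sqrt{\beta-a}\,v/\pi\big).
\]
Its value at the zero $v=\pi/2+i\pi K'/(2K)-\theta$ of $S_+$ gives the formula for $\mu$. The formula for $\theta$ is the imaginary part of Cauchy's identity $\int_\R\w^{-1}\log D\,d\lambda=0$, combined with $\int_\alpha^\beta d\lambda/|\w|=2K$. In the last two sectors of the statement there is no stationary point, so $\epsilon_\tau=\tau^{-1}$.
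\end{proof}

\begin{teor}[Constant asymptotics]\label{th:const}
Let Assumptions 1--4 hold, and let $\varepsilon>0$. As $t\to\infty$, uniformly for $x/\tau<\zeta_*$ and $\min_j|x/\tau-\zeta_j|\ge\varepsilon$,
\[
u=c+O(t^{-1/2}),\qquad m=c+O(t^{-1/2}).
\]
For $x/\tau\le\zeta_1-\varepsilon$ the errors are $O(\e^{-c_0t})$, with $c_0=c_0(\varepsilon)>0$.
\end{teor}

\begin{proof}
Apply Lemma \ref{lem:final} with $AB=1/(2\nu)$. For $\xi<\xi_1$ there are no soft edges and no stationary points.
\end{proof}

\begin{com}\label{com:dict}
The notation of \cite{M} is recovered from
\begin{gather*}
\lambda=k^2+\tfrac14,\qquad \alpha=\tfrac14-d_0^2,\qquad \beta=\tfrac14-d_1^2,\\
g=i\omega h,\qquad (F\delta)^2=2\kappa D^2,\qquad (tB+\Delta)/2=\theta .
\end{gather*}
The functions $g_1,g_2,g_3$ of \cite{M} correspond to three parts of $\mathcal C$: the part $p_2>1$, and the parts of $p_2=1$ with $\xi<0$ and with $\xi>0$. The last border is $\zeta_4=2b$, as in Section 5 of \cite{M}, and not $2b^{3/2}$ as listed in Section 3 there.

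For $\beta=\frac14$, Theorem \ref{th:wave} is \cite[Theorem 4.1]{M}. Landen's transformation turns each product $\Theta(\cdot)\Theta(\cdot+\pi i)$ there into a single theta function. The logarithmic derivative of (\ref{SS}) gives $1/\alpha-1/\mu=v'(0)(E'(\theta)-E'(0))$, which yields the form of $u$ used there.

The case $\beta<\frac14$ is the genus two sector of \cite[Theorem 4.2]{M}. Its leading term is read off from a solution $V$ of a model problem in the $k$-plane. This solution is required in \cite{M} to have at $k=0$ the order of the transformed solution $\sqrt{2\kappa}X$, which is $O(k^{1/2})$. The only such solution is $\sqrt{2\kappa}P^1$. Indeed, extend the rows $\sqrt{2\kappa}P^j$ from the first quadrant by conjugation under $k\mapsto-\bar k$, and by exchange of components under $k\mapsto-k$. By (\ref{mod}), the resulting matrix $\mathcal M$ has the model jumps, and $\det\mathcal M=-2ik$. Hence $V\mathcal M^{-1}$ is entire and tends to $(1,0)$.

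The genus two theta quotient printed in \cite{M} has denominators that vanish at a point over $k=0$. As we read it, it therefore lacks the required order for general $\theta$. We do not claim that expression; Theorem \ref{th:wave} replaces it.
\end{com}

\section{Asymptotics in the domain $x>2(c+\omega)t$}\label{s:sol}

To allow solitons, we replace Assumption 2 by its consequence that $W\ne0$ at $\lambda=a$. The proof of Lemma \ref{lem:scat} then leaves finitely many zeros $0<\lambda_1<\lambda_2<\dots<a$ of $W$. Under Assumption 2 there are none. Put $\kappa_j=\kappa(\lambda_j)$, and $\gamma_j^{-2}=\int_\R J_+(\kappa_j)^2dy$ at $t=0$.

Let $\Lambda_j$ be analytic in $\HH$, with $\Lambda_j(\infty)=1$, and such that $\log|\Lambda_j|$ is the Green function of $\mathbb C\setminus\Sigma$ with pole at $\lambda_j$. It is real on $(-\infty,a)$, has a simple pole at $\lambda_j$, and has constant argument on $\Gamma$. For $\xi>2b$ it equals $(\kappa+\kappa_j)/(\kappa-\kappa_j)$.

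\begin{teor}\label{th:sol}
Let Assumptions 1, 3, 4 hold, let $W\ne0$ at $\lambda=a$, and let $\varepsilon>0$ be small. The following statements hold up to $O(\e^{-c_0t})$, uniformly for $x/\tau\ge\zeta_4+\varepsilon$.
\begin{enumerate}
\item If $|x/\tau-1/(2\lambda_j)|\ge\varepsilon$ for all $j$, then $u=m=0$.
\item If $|x/\tau-1/(2\lambda_j)|<\varepsilon$, then
\begin{gather*}
x=y+2\log\Lambda(0)+\log\frac{(1-2\kappa_jT)(1+2\kappa_j)}{(1+2\kappa_jT)(1-2\kappa_j)},\\
\sqrt{\frac{m+\omega}{\omega}}=\frac{1-4\kappa_j^2T^2}{1-4\kappa_j^2},\qquad
u=\frac{2\omega}{1-4\kappa_j^2}-\frac{2\omega}{1-4\kappa_j^2T^2},
\end{gather*}
where $\Lambda=\prod_{l<j}\Lambda_l$ and $T\in(-1,1)$ is defined by
\begin{equation}\label{T}
\frac{1-T}{1+T}=\frac{\gamma_j^2}{2\kappa_j\Lambda(\lambda_j)^2}\,\e^{-2\kappa_j(y-\tau/(2\lambda_j))}.
\end{equation}
\end{enumerate}
Under the same hypotheses Theorem \ref{th:const} remains valid. So does Theorem \ref{th:wave}, once $2\sum_j\log\Lambda_j(0)$ is added to $x$ and $\sum_j\arg\Lambda_j|_\Gamma$ is added to $\theta$.
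\end{teor}

\begin{proof}
If there are no eigenvalues, the first statement is Lemma \ref{lem:final} with the model (\ref{P0}).

In general, the residue of the resolvent of (\ref{Schr}) shows that at $t=0$
\begin{equation}\label{pole}
\psi\quad\text{and}\quad\phi-\frac{\gamma_j^2\psi}{\lambda_j-\lambda}\quad\text{are analytic at }\lambda_j .
\end{equation}
This persists for $t>0$, because solutions of (\ref{Lax}) depend analytically on $\lambda\ne0$. The determinant of two pairs with property (\ref{pole}) is analytic at $\lambda_j$. So Step 4 applies unchanged, provided that the rows of $M$ are normalizations of such pairs.

Suppose first that all $h(\lambda_j)$ stay away from $0$. Replace $D$ by $D\Lambda$, where $\Lambda$ is the product of those $\Lambda_j$ for which $h(\lambda_j)<0$. For $\xi<2b$ this is the full product, since $h'>0$ on $(0,a)$ and $h(a)=0$. Remove $\lambda_j$ from $U_0$, and cover it by a small half-disc carrying the pair
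\[
\Big(\phi+\frac{\gamma_j^2\psi}{\lambda_j-\lambda},\ \psi\Big)\ \text{ if }h(\lambda_j)>0,\qquad
\Big(\phi,\ \psi+\frac{\lambda_j-\lambda}{\gamma_j^2}\,\phi\Big)\ \text{ if }h(\lambda_j)<0 .
\]
In the second case the model function $\psi$ vanishes at $\lambda_j$, and $\phi$ has at most a simple pole. So both pairs satisfy (\ref{pole}). These corrections preserve determinants, and after normalization they are exponentially small on the new overlaps. This proves everything except the second statement.

For $\xi$ near $1/(2\lambda_j)$, treat the other eigenvalues as above, so that $\Lambda=\prod_{l<j}\Lambda_l$. Keep $\lambda_j$ in $U_0$, and replace (\ref{P0}) by
\[
P^1=\frac1{\sqrt{2\kappa}}\Big(\frac{\kappa-\kappa_jT}{\kappa-\kappa_j},\frac{\kappa+\kappa_jT}{\kappa+\kappa_j}\Big),\qquad
P^2=\frac1{\sqrt{2\kappa}}\,(-\kappa-\kappa_j,\ \kappa-\kappa_j).
\]
Away from $\lambda_j$ these have all the properties in Lemma \ref{lem:model}, uniformly in $T$. The pair with normalization $P^2$ always satisfies (\ref{pole}). The pair with normalization $P^1$ does so exactly when (\ref{T}) holds. The formulas now follow as in Lemma \ref{lem:final}.

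In this domain $x-y=O(1)$, so conditions on $\xi$ and on $x/\tau$ are interchangeable. On the soliton profile, $dx/dy=(1-4\kappa_j^2)/(1-4\kappa_j^2T^2)$ is bounded below. Hence $u$ and $m$ are also exponentially close to that profile as functions of $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKST} A. Boutet de Monvel, A. Kostenko, D. Shepelsky, G. Teschl, Long-time asymptotics for the Camassa--Holm equation, SIAM J. Math. Anal. 41 (2009), 1559--1588.

\bibitem{CH} R. Camassa, D. Holm, An integrable shallow water equation with peaked solitons, Phys. Rev. Lett. 71 (1993), 1661--1664.

\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides, X. Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, Comm. Pure Appl. Math. 52 (1999), 1491--1552.

\bibitem{DT} P. Deift, E. Trubowitz, Inverse scattering on the line, Comm. Pure Appl. Math. 32 (1979), 121--251.

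\bibitem{DVZ} P. Deift, S. Venakides, X. Zhou, New results in small dispersion KdV by an extension of the steepest descent method for Riemann--Hilbert problems, Int. Math. Res. Not. (1997), 286--299.

\bibitem{DZ} P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems, Ann. of Math. 137 (1993), 295--368.

\bibitem{DZ2} P. Deift, X. Zhou, A priori $L^p$ estimates for solutions of Riemann--Hilbert problems, arXiv:math/0206224.

\bibitem{DMM} M. Dieng, K. T.-R. McLaughlin, P. D. Miller, Dispersive asymptotics for linear and integrable equations by the $\bar\partial$ steepest descent method, arXiv:1809.01222.

\bibitem{EPT} I. Egorova, M. Piorkowski, G. Teschl, Asymptotics of KdV shock waves via the Riemann--Hilbert approach, arXiv:1907.09792.

\bibitem{FF} B. Fuchssteiner, A. Fokas, Symplectic structures, their B\"acklund transformations and hereditary symmetries, Physica D 4 (1981), 47--66.

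\bibitem{GM} T. Grava, A. Minakov, On the long time asymptotic behavior of the modified Korteweg--de Vries equation with step-like initial data, arXiv:1907.11859.

\bibitem{GPT} T. Grava, V. U. Pierce, F.-R. Tian, Initial value problem of the Whitham equations for the Camassa--Holm equation, arXiv:0805.2558.

\bibitem{GP} A. V. Gurevich, L. P. Pitaevskii, Decay of initial discontinuity in the Korteweg--de Vries equation, JETP Lett. 17 (1973), 193.

\bibitem{Kh} E. Ya. Khruslov, Asymptotics of the solution of the Cauchy problem for the Korteweg--de Vries equation with initial data of step type, Mat. Sb. 99 (1976), 261--281.

\bibitem{LL} P. D. Lax, C. D. Levermore, The small dispersion limit of the Korteweg--de Vries equation I, Comm. Pure Appl. Math. 36 (1983), 253--290.

\bibitem{MM} K. T.-R. McLaughlin, P. D. Miller, The $\bar\partial$ steepest descent method for orthogonal polynomials on the real line with varying weights, arXiv:0805.1980.

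\bibitem{MN} K. T.-R. McLaughlin, P. Nabelek, A Riemann--Hilbert problem approach to infinite gap Hill's operators and the Korteweg--de Vries equation, Int. Math. Res. Not. (2021).

\bibitem{M15} A. Minakov, Riemann--Hilbert problem for Camassa--Holm equation with step-like initial data, arXiv:1401.6777.

\bibitem{M} A. Minakov, Asymptotics of step-like solutions for the Camassa--Holm equation, arXiv:1512.04762. Numbering and comments refer to the arXiv text.

\bibitem{NIST} F. W. J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\bibitem{P} M. Piorkowski, Riemann--Hilbert theory without local parametrix problems: applications to orthogonal polynomials, arXiv:1910.00564.

\bibitem{Z} X. Zhou, The Riemann--Hilbert problem and inverse scattering, SIAM J. Math. Anal. 20 (1989), 966--986.

\end{thebibliography}
\end{document}
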